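\documentclass[10pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\supply}{\mathfrak{s}}
\newcommand{\demand}{\mathfrak{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\flow}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}

\begin{document}
\title{A Short Proof of the Hirsch Bound for Transportation Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borgwardt, De Loera, Finhold, and Miller proved the Hirsch conjecture for $3{\times}n$--transportation polytopes by a long case analysis. The first three of these authors later settled the $m{\times}n$--case by following a decomposition of the current spanning tree through a sequence of pivots.

We give a short proof for all $m$ and $n$, degenerate margins included. It uses the pivot rule of the latter work, but needs neither the case analysis nor the decomposition. Once the current tree is directed towards a moving root, correctness follows from three local conditions and one cut inequality.
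\end{abstract}

\section{Introduction}

The transportation problem, which goes back to Hitchcock \cite{h-41}, asks how to ship a commodity from $m$ supply points to $n$ demand points. Given supplies $u_1,\dots,u_m>0$ and demands $v_1,\dots,v_n>0$ with the same total, called the \emph{margins}, the \emph{feasible flow assignments} are the matrices $y\in\R^{m\times n}$ with
$$
\sum_{j=1}^n y_{ij}=u_i \quad (i=1,\dots,m),\qquad \sum_{i=1}^m y_{ij}=v_j\quad (j=1,\dots,n),\qquad y\geq 0.
$$
They form an \emph{$m{\times}n$--transportation polytope}. We call a pair $(i,j)$ a \emph{critical edge} if $y_{ij}>0$ on the whole polytope.

The simplex method moves along the edges of a polytope. This motivates the study of the \emph{graph diameter}, the largest number of edge steps needed to connect two vertices. Hirsch conjectured that it is at most $f-d$ for a $d$-dimensional polytope with $f$ facets \cite{d-63}. The conjecture fails in general \cite{s-12}, although it is true for $0,1$-polytopes \cite{n-89} and for dual transportation polyhedra \cite{b-84}; see \cite{ks-10} for a survey.

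For transportation polytopes, Brightwell, van den Heuvel, and Stougie \cite{bhs-06} obtained the linear bound $8(m+n-2)$, and Hurkens lowered the constant to $4$ (see \cite{dk-13}). Borgwardt, De Loera, Finhold, and Miller \cite[Theorem 4]{bdfm-14} proved the Hirsch conjecture for $m=3$. They mark the edges of the target vertex one by one and check, configuration by configuration, that no marked edge has to be deleted. Borgwardt, De Loera, and Finhold \cite[Theorem 2]{bdf-18} then found a pivot rule that achieves this for every $m$. We give a simpler proof of both results.

\begin{theorem}\label{thm:main}
An $m{\times}n$--transportation polytope with $f$ facets and $k$ critical edges has graph diameter at most
$$f-(m-1)(n-1)\;\leq\; m+n-1-k.$$
Thus it satisfies the Hirsch conjecture. In particular, for $m=3$ the diameter is at most $n+2-k$.
\end{theorem}

The same upper bound follows for the circuit diameters in \cite{bdfm-14}, as none of them exceeds the graph diameter. The lower bounds and the refinements for $m=2$ in that paper are separate results, which we do not treat.

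The idea of marking edges is from \cite{bdfm-14}, and the walk we construct is the one given by Algorithms 1 and 2 of \cite{bdf-18}. Our contribution is the proof that it works. The proof in \cite{bdf-18} splits the current tree into `well-connected components' and maintains two properties: (UNO), which says that every component has a unique `open' node, and (SIN), which restricts the edges at odd positions on all paths from a chosen supply node.

We instead direct the current tree towards a root. An edge inserted at the root closes a directed cycle. Whichever edge of this cycle is deleted, its tail becomes the new root and \emph{no remaining edge changes its direction}. (This operation on rooted trees is familiar from a proof of the Markov chain tree theorem \cite{at-89}.) The counterpart of (SIN) thereby becomes a condition on single nodes that is preserved at sight, and the components and (UNO) are not needed. A single inequality then shows both that marked edges survive and that the walk cannot get stuck.

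Section \ref{sec:prelim} collects the facts we need about pivots and removes degeneracy by a standard perturbation. Section \ref{sec:diameter} introduces the marking system and proves Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We assume $m,n\geq 2$, since otherwise the polytope is a point. Our notation follows \cite{bdfm-14}. The entries of $y$ are indexed by the edges of the complete bipartite graph $K_{m,n}$ on supply nodes $\supply_1,\dots,\supply_m$ and demand nodes $\demand_1,\dots,\demand_n$. The \emph{support graph} $B(y)$ consists of the edges $e$ with $y_e>0$. A transportation polytope is \emph{non-degenerate} if each of its vertices has exactly $m+n-1$ positive entries.

We use the following textbook facts about the non-degenerate case \cite{d-63,kw-68}. The support graph of a vertex is a spanning tree and determines the vertex. We therefore write $C$ for both the vertex and its tree, and $y^C$ for its flow. An edge $e\notin C$ closes a unique cycle in $C\cup\{e\}$. The \emph{pivot inserting $e$} alternately increases and decreases the flow around this cycle by a common amount, with an increase on $e$, until a decreased edge $h$ reaches zero. The result is the adjacent vertex $(C\cup\{e\})\setminus\{h\}$, and we say that $h$ is \emph{deleted}.

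The next lemma is the usual perturbation to a simple polytope (see \cite[Section 1.1]{ks-10}). We include a proof in order to keep track of the number of facets.

\begin{lemma}\label{lem:perturb}
For every $m{\times}n$--transportation polytope $P$ with $f$ facets, there is a non-degenerate $m{\times}n$--transportation polytope that has at least $mn-f$ critical edges and whose graph diameter is at least that of $P$.
\end{lemma}

\begin{proof}
The margin equations define an affine space $L$ of dimension $d=(m-1)(n-1)$. As $P$ contains the positive matrix $(u_iv_j/\sum_l u_l)$, it has dimension $d$ too. So $P=\{y\in L: y_e\geq 0 \text{ for } e\in I\}$ for some set $I$ of $f$ edges. Choose small generic numbers $\epsilon_e>0$ for $e\in I$, and consider the polytope
$$Q=\{y\in L: y_e\geq-\epsilon_e \text{ for } e\in I\}.$$
By genericity, exactly $d$ inequalities are tight at each vertex $z$ of $Q$. Replacing their right-hand sides by $0$ determines a nearby point $\pi(z)\in L$. There are only finitely many sets of $d$ inequalities, so for small enough $\epsilon_e$ every $\pi(z)$ lies in $P$ and is thus a vertex of $P$. Adjacent vertices of $Q$ share $d-1$ tight inequalities, so their images are equal or adjacent. A linear functional that is maximal over $Q$ at $z$ is maximal over $P$ at $\pi(z)$, so every vertex of $P$ is an image. Hence the diameter of $Q$ is at least that of $P$.

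Put $\epsilon_e=1$ for $e\notin I$. The vertices of $Q$ are close to $P$, so $y_e>-\epsilon_e$ on $Q$ for these $e$. The translate $Q+\epsilon$ is therefore the set of all non-negative matrices in $L+\epsilon$. It is a transportation polytope in which all edges outside $I$ are critical, and each of its vertices has exactly $mn-d=m+n-1$ positive entries.
\end{proof}

\section{The graph diameter for $m{\times}n$--transportation polytopes}\label{sec:diameter}

We work in a non-degenerate transportation polytope and construct a walk from an original vertex $O$ to a final vertex $F$.

\subsection{A marking system with directions}

Fix a demand node $\demand^*$ and let the tree $F$ hang from it. Every node $x\neq\demand^*$ then has a \emph{parent edge} $p(x)$, the first edge on the path in $F$ from $x$ to $\demand^*$. Each edge of $F$ is the parent edge of exactly one of its two ends.

A \emph{marking} of a graph $G\subseteq K_{m,n}$ gives each edge of $G$ a direction and declares some edges of $G\cap F$ to be \emph{marked}. All other edges of $K_{m,n}$ are unmarked. The directions are only bookkeeping, and flow is still shipped from supply to demand. A marking is \emph{valid} if the following conditions hold.
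\begin{itemize}
\item[(M1)] At most one edge leaves each node.
\item[(M2)] If a marked edge leaves a demand node $\demand$, then this edge is $p(\demand)$, and all edges of $G$ at $\demand$ are marked.
\item[(M3)] If $\supply$ is a supply node and $p(\supply)$ is marked, then all edges of $F$ at $\supply$ are marked.
\end{itemize}
When $G$ is a spanning tree, (M1) says that all edges point towards one node, which we call the \emph{root}. Since the parent edge of a supply node $\supply$ is not the parent edge of its demand end, (M2) implies:
\begin{equation}\label{eq:up}
\text{if $p(\supply)$ is marked, then it leaves $\supply$.}
\end{equation}

\begin{lemma}\label{lem:cut}
Let $G$ have a valid marking, let $y$ be a feasible flow assignment with $B(y)\subseteq G$, and let $\demand$ be a demand node all of whose edges in $G$ are marked. If $\demand\neq\demand^*$, then $y_{p(\demand)}>0$. If $\demand=\demand^*$, then all edges of $F$ are marked.
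\end{lemma}

\begin{proof}
Let $X$ consist of $\demand$ and all nodes reached from $\demand$ by descending in $F$ along marked edges. Say that an edge \emph{crosses} if it has exactly one end in $X$. No marked edge other than $p(\demand)$ crosses.

Every supply node $\supply\in X$ has a marked parent edge, so all its edges in $F$ are marked by (M3). Every demand node $\demand'\in X\setminus\{\demand\}$ has a parent $\supply\in X$. By \eqref{eq:up} and (M1), only $p(\supply)$ leaves $\supply$, so the marked edge $p(\demand')$ leaves $\demand'$. By (M2), all edges of $G$ at $\demand'$ are marked. It follows that
\begin{itemize}
\item no crossing edge of $F$ has its supply end in $X$, and
\item no crossing edge of $G$ other than $p(\demand)$ has its demand end in $X$.
\end{itemize}
Let $\Delta$ be the total demand in $X$ minus the total supply in $X$. Every feasible flow assignment ships a net amount of $\Delta$ into $X$. Applying this to $y$ and to $y^F$ gives
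$$
y_{p(\demand)}\;\geq\;\Delta\;=\sum_{e\in F \text{ crossing}} y^F_e,
$$
where the left-hand side is read as $0$ if $\demand=\demand^*$. All terms of the sum are positive. If $\demand\neq\demand^*$, one of them is $y^F_{p(\demand)}$, and so $y_{p(\demand)}>0$. If $\demand=\demand^*$, the sum must be empty. As $F$ is a spanning tree, $X$ then contains every node, and so all edges of $F$ are marked.
\end{proof}

\subsection{Validity of the Hirsch conjecture}

The walk is obtained by repeating the following step, which we prove in Section \ref{sec:algorithm}.

\begin{lemma}\label{lem:step}
Let $C$ be a vertex with a valid marking whose root is a demand node, and suppose that $F$ has an unmarked edge. Then we can mark one more edge of $F$, inserting it by a pivot if it is not in $C$, so that no marked edge is deleted and the resulting vertex again has a valid marking whose root is a demand node.
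\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let the polytope be non-degenerate. Direct $O$ towards any demand node and mark nothing. This marking is valid. After $m+n-1$ applications of Lemma \ref{lem:step}, all edges of $F$ are marked, so we have arrived at $F$. The $k$ critical edges belong to every vertex, including $F$, and are marked without a pivot. Hence the walk has length at most $m+n-1-k$.

For an arbitrary transportation polytope with $f$ facets, Lemma \ref{lem:perturb} now bounds the diameter by
$$m+n-1-(mn-f)=f-(m-1)(n-1).$$
Finally, $f\leq mn-k$, because every facet is given by $y_e=0$ for a non-critical edge $e$.
\end{proof}

\subsection{Algorithm for the proof of Theorem \ref{thm:main}}\label{sec:algorithm}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Let $\demand$ be the root of $C$. We proceed in three steps and keep the marking valid throughout.

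\medskip
\noindent\textbf{Step 1: Move the root to a supply node.}
If $C$ has an unmarked edge at $\demand$, reverse one such edge. Otherwise Lemma \ref{lem:cut}, applied to $C$ and $y^C$, shows that $\demand\neq\demand^*$ and $p(\demand)\in C$, and we reverse $p(\demand)$. In both cases (M2) holds at $\demand$, and the supply end $\supply$ of the reversed edge is the new root. So the marking is still valid.

\medskip
\noindent\textbf{Step 2: Mark an edge at the root.}
No edge leaves $\supply$, so $p(\supply)$ is unmarked by \eqref{eq:up}. Choose an unmarked edge $e$ of $F$ at $\supply$, taking $p(\supply)$ only if there is no other. Mark $e$ and direct it away from $\supply$. This gives a valid marking of $G=C\cup\{e\}$. Indeed, (M1) holds because $\supply$ was the root, (M2) because $e$ is marked and leaves a supply node, and (M3) by the choice of $e$. If $e\in C$, then we have just reversed $e$, its demand end is the new root, and we are done.

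\medskip
\noindent\textbf{Step 3: Pivot.}
If $e\notin C$, perform the pivot inserting $e$, and let $y$ be the new flow. Since $C$ is directed towards $\supply$, the cycle in $G$ is a directed cycle. So the pivot increases the edges of the cycle that leave supply nodes and decreases those that leave demand nodes. The deleted edge $h$ therefore leaves a demand node $\demand'$.

If $h$ were marked, then by (M2) we would have $h=p(\demand')$, and all edges of $G$ at $\demand'$ would be marked. Lemma \ref{lem:cut}, applied to $G$ and $y$, would give $y_h>0$, whereas $y_h=0$. Hence $h$ is unmarked. Removing an unmarked edge preserves (M1)--(M3), so the new vertex $G\setminus\{h\}$ has a valid marking, and its root is $\demand'$.
\end{proof}

We close with a run of the algorithm on an instance from \cite{bhs-06}, which also serves as an illustration in \cite{bdfm-14,bdf-18}.

\begin{example}
Let $u=(3,3)$, $v=(2,2,2)$, $y^O=\flow{2&1&0}{0&1&2}$, and $y^F=\flow{0&1&2}{2&1&0}$. We write $ij$ for the edge $\{\supply_i,\demand_j\}$ and take $\demand^*=\demand_1$. Then $p(\supply_2)=21$, $p(\demand_2)=22$, $p(\supply_1)=12$, and $p(\demand_3)=13$. Starting from the root $\demand_1$, the four rounds are as follows.
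\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ccccc}
root & reversed in Step 1 & marked in Step 2 & deleted in Step 3 & new flow\\ \hline
$\demand_1$ & $11$ & $13$ & $12$ & $\flow{2&0&1}{0&2&1}$\\
$\demand_2$ & $22$ & $22$ & no pivot & $\flow{2&0&1}{0&2&1}$\\
$\demand_2$ & $22$ & $21$ & $23$ & $\flow{1&0&2}{1&2&0}$\\
$\demand_3$ & $13$ & $12$ & $11$ & $\flow{0&1&2}{2&1&0}$
\end{tabular}
\end{center}
The first pivot deletes the edge $12$ of $F$, which is allowed because it is not yet marked. The last pivot decreases the marked edge $22$, and Lemma \ref{lem:cut} guarantees that it stays positive.
\end{example}

\end{document}
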